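\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Al}{\mathcal A}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}

\title{Cutoff for the SIS epidemic model with self-infection on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the SIS epidemic with self-infection, also called the noisy contact process, on a network of $N$ individuals. Cutoff for this chain has been established on the complete graph, and on other graphs when transmission is asymptotically negligible. We prove cutoff for all fixed positive rates of infection, recovery and self-infection on vertex-transitive networks, networks of subexponential growth, random regular graphs, and undirected networks of large degree. The window is of constant order, and we determine the cutoff time up to an additive constant. In the transitive case this time is $\frac1{2J}\log N$, where $J$ is the spectral gap. We also prove cutoff at all rates on sparse Erd\H{o}s--R\'enyi graphs and configuration models. The proofs need neither reversibility nor weak interaction, and use no description of the stationary distribution.
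\end{abstract}

\maketitle

\section{Introduction}

A \emph{network} is a set $V$ of $N$ individuals together with contact rates $\lambda_{xy}\ge0$, where $\lambda_{xx}=0$. The SIS model with self-infection ($\eps$-SIS model) is the Markov chain on subsets of $V$ with transitions
\begin{align*}
&A\mapsto A\cup\{y\}\quad\text{at rate }\eps+\textstyle\sum_{x\in A}\lambda_{xy}, && y\notin A,\\
&A\mapsto A\setminus\{y\}\quad\text{at rate }\mu, && y\in A,
\end{align*}
where $\mu,\eps>0$. We write $X^A_t$ for the set of infected individuals at time $t$ when $X_0^A=A$. The network has \emph{load at most $\lambda$} if all row and column sums of $\Lambda=(\lambda_{xy})$ are at most $\lambda$. The chain has a unique stationary distribution $\pi$. In general it is not reversible, and no formula for $\pi$ is available. Set
\[
\rho_A(t):=\|\PP(X^A_t\in\cdot)-\pi\|_{\rm TV},\qquad \rho(t):=\max_A\rho_A(t).
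\]

\begin{definition}
A sequence of chains has a cutoff at $t_N$ with window $\omega_N=o(t_N)$ if
\[
\lim_{s\to\infty}\liminf_{N\to\infty}\rho(t_N-s\omega_N)=1,\qquad
\lim_{s\to\infty}\limsup_{N\to\infty}\rho(t_N+s\omega_N)=0 .
\]
For random networks, we say that this holds with high probability if it holds along every sequence of networks taken from certain events of probability tending to $1$.
\end{definition}

On the complete graph, where $\lambda_{xy}=\lambda/N$ for $x\ne y$, the number of infectives is a birth-and-death chain. He, Luczak and Ross~\cite{HLR} proved that this chain has a cutoff with constant window at $\frac1{2J}\log N$, where
\begin{equation}\label{J}
J=\sqrt{(\lambda-\mu-\eps)^2+4\lambda\eps}.
\end{equation}
Their theorem holds for all $\lambda,\mu,\eps>0$. On other networks there is typically no low-dimensional reduction. Moreover, the regime of most epidemiological interest, with $\eps$ small and $\lambda$ near or above the epidemic threshold, is far from that of independent individuals. Our main result covers this regime. It is stated in terms of
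\[
m_t(y):=\PP(y\in X^V_t)-\PP(y\in X^\emptyset_t),
\]
and of the unique time $t_N$ at which
\begin{equation}\label{tN}
\sum_{y\in V}m_{t_N}(y)^2=1.
\end{equation}

\begin{theorem}\label{main}
Fix any $\lambda,\mu,\eps>0$. Consider a sequence of networks of load at most $\lambda$, with $N\to\infty$, from one of the following classes.
\begin{enumerate}
\item[(a)] Vertex-transitive networks, of any degree.
\item[(b)] Networks whose graph $\{\{x,y\}:\lambda_{xy}+\lambda_{yx}>0\}$ has at most $g(r)$ vertices in each ball of radius $r$, for a fixed function $g$ with $\log g(r)=o(r)$.
\item[(c)] Uniformly random $d$-regular graphs, with $d\ge3$ fixed and rate $\lambda/d$ in both directions along each edge.
\item[(d)] Networks with $\lambda_{xy}=\lambda_{yx}\le\lambda_0$ for all $x,y$, where $\lambda_0>0$ depends only on $\lambda,\mu,\eps$.
\end{enumerate}
Then the $\eps$-SIS model has a cutoff at $t_N$ with constant window, with high probability in case (c). In case (a),
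\[
t_N=\frac1{2J_N}\log N+O(1),
\]
where $J_N$ is the spectral gap, that is, the least real part of a non-zero eigenvalue of minus the generator.
\end{theorem}

Class (a) contains tori, hypercubes and all Cayley graphs, expanders included. It also contains the complete graph, for which $J_N$ converges to \eqref{J}; see Section~\ref{finish}. Class (b) contains all finite subgraphs of $\mathbb Z^d$, with arbitrary bounded rates. Class (d) contains every graph of sufficiently large maximum degree $\Delta$, with rate $\lambda/\Delta$ per edge.

Our second theorem allows unbounded load. Recall that the configuration model is obtained by giving $d_x$ half-edges to each $x$ and pairing the half-edges uniformly at random.

\begin{theorem}\label{random}
Fix $\beta,\mu,\eps,c>0$, and let each edge transmit at rate $\beta$ in both directions. Suppose that $\Delta:=\max_xd_x=N^{o(1)}$, that $\sum_xd_x\ge cN$, and that $d_x\le1/c$ for at least $N^c$ vertices. With high probability, the $\eps$-SIS model on the configuration model has a cutoff at a time of order $\log N$, with window $\log\Delta+\log\log N$. The same holds, with window $\log\log N$, on the Erd\H{o}s--R\'enyi graph $G(N,d/N)$ for every fixed $d>0$, and on its giant component if $d>1$.
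\end{theorem}

Both theorems follow from a general criterion. Define
\[
\chi_t(x):=\EE|X^{\{x\}}_t|-\EE|X^\emptyset_t|,\qquad \chi_t:=\max_x\chi_t(x).
\]
Thus $\chi_t(x)$ is the mean number of excess cases at time $t$ caused by one index case at $x$. Throughout, $q:=\lambda+\mu+\eps$, and $\|\cdot\|$ is the Euclidean norm on $\mathbb R^V$.

\begin{theorem}\label{general}
Consider any network of load at most $\lambda$.
\begin{enumerate}
\item[(1)] For all $A\subset V$ and $t,r\ge0$,
\[
\rho_A\bigl(t+r+\tfrac1{4q}\bigr)^2\,\bigl(1-\rho_A(t)\bigr)\le\frac{32q^2}{\mu\wedge\eps}\int_r^\infty\chi_s\,ds .
\]
\item[(2)] If $\chi_T\le1/2$ for some $T$, then there is a constant $C=C(\lambda,\mu,\eps,T)$ such that, for all $t\ge0$,
\[
1-C\|m_t\|^{-2}\le\rho(t)\le C\|m_t\|.
\]
\end{enumerate}
\end{theorem}

We make two comments on these results. First, part (1) applies to each initial state separately. On the networks of Theorem~\ref{main}, it gives cutoff with constant window from every sequence of initial states whose mixing time diverges. Second, two questions are left open. We do not know whether the hypothesis of part (2) holds, with $T=T(\lambda,\mu,\eps)$, for all undirected networks of load at most $\lambda$. Also, in Theorem~\ref{random} we determine the order of the cutoff time, but do not show that it is asymptotic to $t_N$.

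\medskip
\noindent{\bf Related literature.}
The $\eps$-SIS model on networks was studied by Van Mieghem and Cator~\cite{VMC}. Apart from~\cite{HLR}, the closest work is that of KhudaBukhsh and Xiang~\cite{KX}, who consider general graphs with rate $\beta_N$ per edge. They show that the mixing time is of order $\log N$ when the load stays below $\mu+\eps$. They prove cutoff when $\beta_N^2\sum_xd_x^2\to0$, in which case the law of the chain approaches that of independent individuals. Barbour, Brightwell and Luczak~\cite{BBL,BBL2} treat density dependent chains of fixed dimension. Cox, Peres and Steif~\cite{CPS} prove cutoff for the noisy voter model on a large class of graphs.

The time \eqref{tN} is the analogue of one found by Lubetzky and Sly~\cite{LSuniv} for the Ising model on bounded-degree graphs at sufficiently high temperature. Their information percolation method was extended to the high-temperature Potts model on tori by Sly and Yang~\cite{SY}. Lubetzky and Sly also treat reversible spin systems on graphs of subexponential growth~\cite{LSgen}. Pedrotti and Salez~\cite{PS} bound the window of a general Markov process by a local Poincar\'e constant, without locating the cutoff. The last step in our proof of Theorem~\ref{general}(1) is their interpolation argument. The step before it uses the update support of~\cite{LSlat}, in a way suggested by the revealment inequality of Schramm and Steif~\cite{SS}.

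\medskip
\noindent{\bf Proof and paper overview.}
Section~\ref{dual} describes the dual process, which traces the possible origins of an infection backwards in time. Self-infection kills it at a rate proportional to its size. The \emph{backward} spread of influence therefore decays on every network, however large $\lambda$ is. In Section~\ref{forward} we deduce the \emph{forward} decay measured by $\chi_t$ for each of our classes of networks.

Section~\ref{window} proves Theorem~\ref{general}(1), by showing that a change in the initial state can be imitated by an early self-infection or recovery.

Section~\ref{upper} proves the upper bound in Theorem~\ref{general}(2). An individual $y$ remembers the initial state only if its dual survives, which has probability $m_t(y)$. We show that conditioning on survival perturbs the rest of the epidemic only slightly, and we remove the perturbation with a Harnack inequality. What remains is a sum of single-site gradients weighted by $m_t$, and the Cauchy--Schwarz inequality gives $\|m_t\|$. Section~\ref{lower} proves the lower bound and completes the proofs of Theorems~\ref{main} and~\ref{random}.

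\section{The dual process}\label{dual}

Let $c_y(A)\in[\mu\wedge\eps,q]$ be the rate at which $y$ changes state. Put $\sigma_yf(A):=f(A\sd\{y\})$ and $\nabla_yf:=\sigma_yf-f$. The generator is $\mathcal L=\sum_yc_y\nabla_y$, and we write $P_t=e^{t\mathcal L}$ and $\Gamma f=\sum_yc_y(\nabla_yf)^2$. Differentiating $\EE(P_sf)^2(X^A_{t-s})$ in $s$ gives
\begin{equation}\label{var}
\Var f(X^A_t)=\int_0^t\EE\,\Gamma(P_sf)(X^A_{t-s})\,ds .
\end{equation}

We couple all initial states by the graphical construction of Harris~\cite{Harris}. The \emph{events at $y$} are the points of independent Poisson processes: \emph{arrows} $x\to y$ at rate $\lambda_{xy}$, \emph{recoveries} at rate $\mu$, and \emph{sources} at rate $\eps$. An arrow infects $y$ if $x$ is infected, a recovery cures $y$, and a source infects $y$. A \emph{path} moves forwards in time, may follow arrows, and avoids recoveries.

Given $(y,t)$, let $\xi_u=\xi_u^y$ be the set of $x$ such that there is a path from $(x,t-u)$ to $(y,t)$. This \emph{dual} is a Markov chain, started from $\{y\}$, in which each member $z$ is removed at rate $\mu$ and adds $x$ at rate $\lambda_{xz}$. It is \emph{killed} when it first meets a source, which happens at rate $\eps|\xi_u|$. The sets $\xi_u$ remain defined after killing. Let $\Al_u$ be the event that the dual has not been killed by time $u$. Then $y\notin X^A_t$ if and only if $\Al_t$ holds and $\xi_t\cap A=\emptyset$. Hence
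\begin{equation}\label{add}
X_t^A=X_t^\emptyset\cup\bigcup_{x\in A}D^x_t,\qquad D_t^x:=X_t^{\{x\}}\setminus X_t^\emptyset,
\end{equation}
and $m_t(y)=\PP(\Al_t,\ \xi_t^y\ne\emptyset)$. Define
\begin{gather*}
K_t(x,y):=\PP(y\in D_t^x)=\PP(\Al_t,\ x\in\xi^y_t),\\
a_t(y):=\sum_xK_t(x,y),\qquad u_t(y):=\PP(\Al_t,\ |\xi^y_t|=1).
\end{gather*}
Note that $u_t\le m_t\le a_t$ and $\chi_t(x)=\sum_yK_t(x,y)$.

Counting chains of arrows gives $K_t(x,y)\le\PP(x\in\xi_t^y)\le(e^{t\Lambda})_{xy}$. By \eqref{add} and the Markov property, $K_{s+t}\le K_sK_t$ entrywise. In particular,
\begin{equation}\label{decay}
\chi_T\le1/2\quad\Longrightarrow\quad\chi_t\le2e^{\lambda T}2^{-t/T}\quad\text{for all }t .
\end{equation}
If $F(A)=\sum_{y\in A}b_y$ with $b\ge0$, then \eqref{add} gives $|\nabla_xP_sF|\le(K_sb)(x)$. By \eqref{var} and the Schur test,
\begin{equation}\label{linvar}
\Var F(X_t^A)\le q\|b\|^2\int_0^t\chi_s\max_ya_s(y)\,ds .
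\end{equation}

\begin{lemma}\label{duallem}
The following hold at every vertex, for all $s,t\ge0$.
\begin{enumerate}
\item[(1)] $m_{t+s}\le e^{-\eps s}m_t$, \ $u_{t+s}\ge e^{-qs}u_t$, \ and \ $a_t\le8(q/\eps)e^{-\eps t}$.
\item[(2)] $a_t\le Cu_t$, where $C=C(\lambda,\mu,\eps)$.
\end{enumerate}
\end{lemma}

Since $m_0=u_0=1$, part (1) shows that $t_N$ is well defined, and that $\frac1{2q}\log N\le t_N\le\frac1{2\eps}\log N$.

\begin{proof}
A non-empty dual is killed at rate at least $\eps$, and a singleton meets events at rate at most $q$. This gives the first two inequalities. Next, $\eps a_s$ is the density of the killing time, and $a_t\le e^{\lambda(t-s)}a_s$ for $s\le t$. Hence, for $0<h\le t$,
\begin{equation}\label{am}
a_t\le\frac{e^{\lambda h}}h\int_{t-h}^ta_s\,ds\le\frac{e^{\lambda h}}{\eps h}\,m_{t-h}.
\end{equation}
Taking $h=1/q$, and using $a_t\le e$ for $t\le1/q$, proves (1).

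For (2), let $k=\lceil2q/\eps\rceil$. There is a constant $c>0$ such that a dual of size between $1$ and $k$ is an unkilled singleton, after any prescribed time in $[1,2]$, with probability at least $c$. On the event $\Al_t\cap\{\xi_t\neq\emptyset\}$, let $j\ge0$ be the least integer such that $|\xi_s|\le k$ for some $s\ge0$ in $[t-j-1,t-j]$. It exists and is at most $t$, because $|\xi_0|=1$.

By the strong Markov property, the probability that the dual is unkilled and of size between $1$ and $k$ at some time in this interval is at most $u_{t-j+1}/c$. It must then avoid killing during $(t-j,t]$, while its size exceeds $k$. Therefore
\[
m_t\le\frac1c\sum_{0\le j\le t}u_{t-j+1}e^{-\eps kj}\le\frac{u_{t+1}}c\sum_{j\ge0}e^{-qj}.
\]
Now \eqref{am} with $h=1$ gives $a_{t+1}\le Cu_{t+1}$. For $t\le1$ we have $a_t\le e^{\lambda+q}u_t$.
\end{proof}

\section{The effect of one additional infection}\label{forward}

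Lemma~\ref{duallem} bounds the column sums of $K_t$. This section has two results, both of which bound its row sums.

\begin{lemma}\label{stable}
For each class in Theorem~\ref{main}, there is a $T$, not depending on $N$, such that $\chi_T\le1/2$ (with high probability in case (c)).
\end{lemma}

\begin{lemma}\label{config}
For the configuration model in Theorem~\ref{random}, there is a constant $C=C(\beta,\mu,\eps,c)$ such that the following holds for large $N$. With probability at least $1-1/N$,
\[
\chi_t\le C(\Delta\log N)^3e^{-\eps t/2}\quad\text{for all }t\ge0.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{stable}}

\emph{Class (a).} By transitivity, the row sums of $K_t$ equal its column sums. Apply Lemma~\ref{duallem}(1).

\smallskip
\emph{Class (b).} Write $B(x,r)$ for a ball in the graph of the network, and put $v=e\lambda+\eps$. The sum of $K_t(x,y)$ over $y\notin B(x,vt)$ is at most $\sum_{j>vt}(\lambda t)^j/j!\le e^{-\eps t}$. Also $K_t(x,y)\le m_t(y)\le e^{-\eps t}$. Thus, on any network and for any $S\subset V$,
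\begin{equation}\label{defect}
\sum_{y\in S}K_t(x,y)\le e^{-\eps t}\bigl(1+|S\cap B(x,vt)|\bigr).
\end{equation}
Take $S=V$ and $t$ large.

\smallskip
\emph{Class (c).} On the infinite $d$-regular tree, $K_t$ is symmetric and Lemma~\ref{duallem}(1) remains valid. So we can fix $T_0$ with $\chi_{T_0}\le1/4$ on the tree.

On any $d$-regular graph, the contribution to $\chi_{T_0}(z)$ from outside $B(z,R')$ is at most $1/8$, for a suitable constant $R'$. For each of the boundedly many $y\in B(z,R')$, the probability that $\xi^y$ leaves $B(z,R-1)$ by time $T_0$ tends to $0$ as $R\to\infty$, uniformly in the graph. Hence there is a constant $R$ such that $\chi_{T_0}(z)\le1/2$ for all $z$ outside
\[
S:=\{z:B(z,R)\text{ contains a cycle}\}.
\]

In a random $d$-regular graph, the number of cycles of length at most $2R+1$ is bounded in probability~\cite{Bol}, so $|S|\le\log N$ with high probability. Also, with high probability, every ball of radius $\lfloor\frac15\log_{d-1}N\rfloor$ contains at most one cycle~\cite[Lemma~2.1]{LSreg}. If $r+R$ is at most this radius, the second fact bounds $|S\cap B(x,r)|$ by a constant. For larger $r$ we use the first fact. Thus $|S\cap B(x,r)|\le C(1+r)$ for all $x$ and $r$, and \eqref{defect} gives
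\[
\chi_{(k+1)T_0}(x)\le\sum_zK_{kT_0}(x,z)\chi_{T_0}(z)\le\tfrac12\chi_{kT_0}(x)+C(1+k)e^{-\eps kT_0}.
\]
Hence $\chi_{kT_0}\to0$ as $k\to\infty$, uniformly in $N$.

\smallskip
\emph{Class (d).} Put $p_s(y):=\PP(y\in X_s^\emptyset)$ and $\Pi_s(y):=\sum_{z\in X_s^\emptyset}\lambda_{zy}$, so that $\EE\Pi_s=\Lambda p_s$. By \eqref{linvar}, for $s\le T$ the standard deviation of $\Pi_s(y)$ is at most $\eta:=(qTe^{2\lambda T}\lambda\lambda_0)^{1/2}$. We choose $T$ large, and then $\lambda_0$, and so $\eta$, small.

Let $w:=p_T$, so that $\eps/(2q)\le w\le1$ for large $T$. As $p_s$ is the distribution function of the killing time, $p_s'=\eps a_s$ and $0\le w-p_s\le e^{-\eps s}$. The forward equation at time $T$ gives, coordinatewise,
\[
(1-w)(\eps+\Lambda w)-\mu w\le\eps a_T+\eta\le\eps/2 .
\]
Equivalently,
\begin{equation}\label{weight}
\Lambda w-(\mu+\eps+\Lambda w)w\le-\eps/2.
\end{equation}

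Fix $x$ and let $k_s(y):=K_s(x,y)$. A vertex $y$ enters $D_s^x$ only by an arrow from $D^x_s$, and it leaves at rate $\mu+\eps+\Pi_s(y)$. So
\[
k_s'(y)\le(\Lambda k_s)(y)-(\mu+\eps)k_s(y)-\EE\bigl[\one\{y\in D_s^x\}\Pi_s(y)\bigr].
\]
If $y\in D^x_s$, there is a path from $(x,0)$ to $(y,s)$. The existence of such a path and the variable $\Pi_s(y)$ are both increasing in arrows and sources, and decreasing in recoveries. By the Harris--FKG inequality~\cite[Theorem~20.4]{LP},
\[
\EE\bigl[\one\{y\in D_s^x\}(\EE\Pi_s(y)-\Pi_s(y))_+\bigr]\le(e^{s\Lambda})_{xy}\,\eta .
\]
We also have $\Lambda p_s\ge\Lambda w-\lambda e^{-\eps s}$. Using \eqref{weight} and the symmetry of $\Lambda$, we obtain
\[
\frac d{ds}\langle k_s,w\rangle\le\bigl(\lambda e^{-\eps s}-\eps/2\bigr)\langle k_s,w\rangle+e^{\lambda T}\eta .
\]
Therefore $\chi_T(x)\le(2q/\eps)e^{\lambda/\eps}(e^{-\eps T/2}+Te^{\lambda T}\eta)\le1/2$. \qed

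\subsection{Proof of Lemma~\ref{config}}

Here $\lambda=\beta\Delta$, and arrows along loops have no effect. Put $\ell=\lceil4(q/\eps)\log N\rceil$. Let $R_y$ be the set of vertices visited by $\xi^y$, ignoring killing, up to and including its $\ell$-th arrow.

Each successive arrow or source met by the dual is a source with conditional probability at least $\eps/q$. So the dual meets more than $\ell$ arrows before being killed with probability at most $N^{-4}$. Since $R_y$ does not depend on the sources, given the graph $G$ we have
\[
K_t(x,y)\le e^{-\eps t}\PP(x\in R_y\mid G)+\min\{e^{-\eps t},N^{-4}\}.
\]
Hence $\chi_t(x)\le e^{-\eps t/2}(Z(x)+1)$, where $Z(x):=\sum_y\PP(x\in R_y\mid G)$.

Let $k=\lceil\log N\rceil$. The moment $\EE Z(x)^k$ is the sum over $y_1,\dots,y_k$ of the probability that $x\in R_{y_i}$ for all $i$, where the $k$ duals are run independently on the same graph. Run them one after another, and pair a half-edge only when an arrow along it is met.

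Before the $i$-th run, let $S$ consist of $x$ and all vertices visited so far. Then $|S|\le2k\ell$, and all paired half-edges are attached to $S$. A run started outside $S$ can first enter $S$ only through a new pairing. It makes at most $\ell$ pairings, and each lands in $S$ with conditional probability at most $\Delta|S|/(cN-2k\ell)\le2\Delta|S|/(cN)$. Thus the conditional probabilities that $x\in R_{y_i}$ have a sum over $y_i$ of at most
\[
M:=2k\ell(1+2\ell\Delta/c)\le C(\Delta\log N)^3.
\]
It follows that $\EE Z(x)^k\le M^k$, and so $\PP(\max_xZ(x)>e^2M)\le Ne^{-2k}\le1/N$. \qed

\section{Proof of the bound on the window}\label{window}

Put $\delta=1/(4q)$. Theorem~\ref{general}(1) is a consequence of the following smoothing estimate.

\begin{lemma}\label{smooth}
For every $f:2^V\to[0,1]$ and $r\ge0$, we have $\Gamma(P_{r+\delta}f)\le8q^2\chi_r/(\mu\wedge\eps)$.
\end{lemma}

\begin{proof}
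Fix the initial state $A$. Let $\mathcal R$ be the set of $z$ for which $D^z_r\neq\emptyset$, computed from the events in $(\delta,r+\delta]$. Then $\PP(z\in\mathcal R)\le\chi_r$. By \eqref{add}, $X^A_{r+\delta}$ is determined by those events and by $X^A_\delta\cap\mathcal R$.

The arrows in $[0,\delta]$, with directions ignored, divide $V$ into components. Let $U(x)$ be the component of $x$. For a component $U$, let the \emph{word} $w_U$ list the events at vertices of $U$ during $[0,\delta]$ in chronological order, without their times. It determines $X^A_\delta\cap U$.

Let $\mathcal G$ be generated by the events after time $\delta$ and the number of arrows in $[0,\delta]$ for each ordered pair of vertices. Given $\mathcal G$, the words are independent. The probability of a word $w$ with the prescribed arrows is proportional to $1/|w|!$ times the product, over its letters, of $\delta$ times the rate of the letter.

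Let $e_x$ be a recovery at $x$ if $x\in A$, and a source at $x$ otherwise, and let $\nu_x\in\{\mu,\eps\}$ be its rate. Applying a word $w$ to $A\sd\{x\}$ is the same as applying $e_xw$ to $A$. The probability of $e_xw$ is that of $w$ multiplied by $\delta\nu_x/(|w|+1)$. Therefore
\[
h_x:=\frac{|w_{U(x)}|}{\delta\nu_x}\,\one\{w_{U(x)}\text{ begins with }e_x\}
\]
is the conditional density of $e_xw_{U(x)}$ with respect to $w_{U(x)}$. In particular,
\[
\EE[h_x\mid\mathcal G]=1,\qquad \EE[h_x^2\mid\mathcal G]=\frac{\EE[|w_{U(x)}|+1\mid\mathcal G]}{\delta\nu_x}.
\]
Let $I_x$ be the indicator that $U(x)$ meets $\mathcal R$. The words of components that miss $\mathcal R$ do not affect $X^A_{r+\delta}$, so
\[
v_x:=\nabla_xP_{r+\delta}f(A)=\EE\bigl[f(X^A_{r+\delta})(h_x-1)I_x\bigr].
\]

Set $M:=\sum_xv_x(h_x-1)I_x$, which has mean zero. Different components are conditionally independent, and $h_xh_{x'}=0$ for distinct $x,x'$ in the same component. Since $\mathcal R$ is independent of the events in $[0,\delta]$,
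\[
\EE M^2\le\sum_xv_x^2\,\EE[h_x^2I_x]\le\frac{\chi_r}{\delta(\mu\wedge\eps)}\sum_xv_x^2\,\EE\bigl[|U(x)|(|w_{U(x)}|+1)\bigr].
\]
The number of events in $[0,\delta]$ that involve a given vertex is Poisson with mean at most $2q\delta=1/2$. Exploring $U(x)$ shows that $|w_{U(x)}|+1$ is dominated by the total progeny of a Poisson$(1/2)$ branching process, which has second moment $8$. Also $|U(x)|\le|w_{U(x)}|+1$. Hence
\[
\|v\|^4=\operatorname{Cov}\bigl(f(X^A_{r+\delta}),M\bigr)^2\le\tfrac14\EE M^2\le\frac{8q\chi_r}{\mu\wedge\eps}\|v\|^2 .
\]
The lemma follows, as $c_x\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
Let $I$ denote the right-hand side of the claimed inequality, and let $g=P_{r+\delta}f$ with $0\le f\le1$. By \eqref{var} and Lemma~\ref{smooth}, the variance of $g$ is at most $I/4$ under the law $\pi_t$ of $X^A_t$. Letting $t\to\infty$, the same is true under $\pi$.

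Following~\cite{PS}, put $\theta=1-\rho_A(t)$, which we may assume is positive, and consider the probability measure $\nu=(\pi_t\wedge\pi)/\theta$. By the Cauchy--Schwarz inequality, both $|\nu(g)-\pi_t(g)|$ and $|\nu(g)-\pi(g)|$ are at most $(I/(4\theta))^{1/2}$. Adding these bounds and maximising over $f$ gives $\rho_A(t+r+\delta)\le(I/\theta)^{1/2}$.
\end{proof}

\section{Proof of the upper bound for the mixing time}\label{upper}

In this section we assume that $\chi_T\le1/2$. Constants depend only on $\lambda,\mu,\eps,T$, and $c,C$ may change from line to line. Our aim is the following bound.

\begin{lemma}\label{upperlem}
For all $t\ge0$, we have $\rho(t)\le C\|m_t\|$.
\end{lemma}

The proof has three parts. We first show that disagreements between two copies of the chain contract, with exponential moments. We then compare the laws of chains started from different states. Finally, we condition on a surviving dual and apply these comparisons.

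\subsection{Contraction}

Define the metric
\[
\Psi(A,B):=\int_0^T\EE|X_s^A\sd X_s^B|\,ds,
\]
and let $\mathcal L_2$ be the generator of the pair $(X^A_s,X^B_s)$.

\begin{lemma}\label{lyap}
We have $c|A\sd B|\le\Psi(A,B)\le C|A\sd B|$. There is a $\theta_0>0$ such that, for $0\le\theta\le\theta_0$,
\[
\mathcal L_2e^{\theta\Psi}(A,B)\le-\tfrac\theta4|A\sd B|\,e^{\theta\Psi(A,B)}.
\]
\end{lemma}

\begin{proof}
A disagreement persists for time $s$ with probability at least $e^{-qs}$. On the other hand, $\EE|X_s^A\sd X_s^B|\le\chi_s|A\sd B|$ by \eqref{add}. This gives the first claim, and also
\[
\mathcal L_2\Psi(A,B)=\EE|X_T^A\sd X_T^B|-|A\sd B|\le-\tfrac12|A\sd B|.
\]
Each event changes $\Psi$ by at most $C$. By Taylor expansion, it is now enough to show that the sum, over all events, of the rate times the absolute change in $\Psi$ is at most $C|A\sd B|$.

The events at $A\sd B$ and the arrows leaving $A\sd B$ have total rate at most $(q+\lambda)|A\sd B|$. Any other event, at $z$ say, leaves $A\sd B$ unchanged. Now
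\[
\Psi(A,B)=\int_0^T\sum_y\PP(\Al_s,\ \xi_s^y\text{ meets exactly one of }A,B)\,ds,
\]
and such an event affects the condition in brackets only if $\xi^y_s$ contains both $z$ and a point of $A\sd B$. So these events contribute at most
\[
q\sum_{x\in A\sd B}\int_0^T\varphi_s(x)\,ds,\qquad\text{where }\varphi_s(x):=\sum_y\EE\bigl[|\xi_s^y|\one\{x\in\xi_s^y\}\bigr].
\]
Considering separately the addition to the dual of $x$ and of other vertices, we get $\varphi_s'\le2\Lambda\varphi_s+\lambda\varphi_s$. Since $\varphi_0=1$, this gives $\varphi_s\le e^{3\lambda s}$.
\end{proof}

\subsection{Harnack inequalities}

The next lemma says that forcing an individual to change state multiplies transition probabilities by at most a constant.

\begin{lemma}\label{harnack}
There is a constant $H$ such that, for all $r\ge1$, all $0\le s_1\le\dots\le s_n\le r$ and all $x_1,\dots,x_n\in V$,
\[
P_{s_1}\sigma_{x_1}P_{s_2-s_1}\sigma_{x_2}\cdots\sigma_{x_n}P_{r-s_n}\le H^nP_r\quad\text{entrywise}.
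\]
\end{lemma}

\begin{proof}
By splitting the time interval, we may assume that $1\le r\le2$. The left-hand side is the kernel $Q$ of the chain with a forced flip of $x_i$ at each time $s_i$. Let $Q'$ be the kernel with one forced flip omitted. It suffices to prove that $Q(A,B)\le HQ'(A,B)$.

Encode a trajectory from $A$ by the sets $\mathcal T_y$ of unforced jump times of each $y$. Its density is
\[
\prod_y\Bigl[\exp\Bigl(-\int_0^rc_y(X_s)\,ds\Bigr)\prod_{s\in\mathcal T_y}c_y(X_{s-})\Bigr].
\]
Ending at $B$ amounts to prescribing the parity of each $|\mathcal T_y|$.

Fix any vertex $x$ and the sets $(\mathcal T_y)_{y\ne x}$. Let $G$ be the value that the product of the factors with $y\ne x$ would take if $x$ were healthy throughout. The state of $x$ affects $c_y$ by at most $\lambda_{xy}$, and only when $y$ is healthy, in which case $c_y\ge\eps$. So, for any trajectory of $x$, this product lies between $Ge^{-W}$ and $Ge^W$, where
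\[
W:=\sum_y\lambda_{xy}\bigl(2+|\mathcal T_y|/\eps\bigr).
\]
If $|\mathcal T_x|=j$, the factor of $x$ itself lies between $e^{-2q}(\mu\wedge\eps)^j$ and $q^j$, and the possible sets $\mathcal T_x$ have volume $r^j/j!$. Therefore, for either parity and any forced flips of $x$,
\begin{equation}\label{weights}
\text{the integral of the density over $\mathcal T_x$ lies in }[\,cGe^{-W},\,CGe^{W}\,].
\end{equation}
The upper bound persists, with a constant $C_\alpha$, after multiplying the density by $e^{\alpha|\mathcal T_x|}$.

Write $\widehat\EE$ for expectation under the $Q$-trajectory conditioned to end at $B$. We have just shown that $\widehat\EE[e^{\alpha|\mathcal T_x|}\mid(\mathcal T_y)_{y\ne x}]\le(C_\alpha/c)e^{2W}$. By Jensen's inequality,
\[
\alpha\,\widehat\EE|\mathcal T_x|\le\log(C_\alpha/c)+4\lambda+(2\lambda/\eps)\max_y\widehat\EE|\mathcal T_y|.
\]
Take $\alpha=1+2\lambda/\eps$ and maximise over $x$. All the expectations are finite, so $\max_y\widehat\EE|\mathcal T_y|\le C$, and hence $\widehat\EE W\le C$.

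Finally, let $x$ be the vertex whose forced flip is omitted in $Q'$. The quantities $G$ and $W$ are the same for $Q$ and $Q'$. By \eqref{weights} and Jensen's inequality, $Q'(A,B)\ge cQ(A,B)\,\widehat\EE e^{-2W}\ge Q(A,B)/H$.
\end{proof}

We draw two consequences. The first commutes the gradient with the semigroup. The second has the form of Wang's Harnack inequality~\cite{Wang}. Its essential feature is that $\theta$ can be arbitrarily small.

\begin{lemma}\label{twocons}
Let $\widetilde\Lambda:=\Lambda+q\,\mathrm{Id}$.
\begin{enumerate}
\item[(1)] For $r\ge1$ and any $f$, we have $|\nabla_xP_rf|\le\sum_y(e^{rH\widetilde\Lambda})_{xy}\,P_r|\nabla_yf|$.
\item[(2)] For each $\theta\in(0,\theta_0]$ there is an $r_0\ge1$ such that, for all $r\ge r_0$, $f\ge0$ and $A,B\subset V$,
\[
P_rf(A)\le2e^{\theta\Psi(A,B)/2}\bigl(P_r(f^2)(B)\bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla_x\mathcal Lg-\mathcal L\nabla_xg=\sum_y(\nabla_xc_y)\,\sigma_x\nabla_yg$ and $|\nabla_xc_y|\le\widetilde\Lambda_{xy}$. Differentiating $P_s\nabla_xP_{r-s}f$ in $s$ therefore gives, for all $r\ge0$,
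\[
|\nabla_xP_rf|\le P_r|\nabla_xf|+\sum_y\widetilde\Lambda_{xy}\int_0^rP_s\sigma_x|\nabla_yP_{r-s}f|\,ds .
\]
Iterate this inequality. The remainder after $n$ steps is $O((2qr)^n/n!)$, which tends to zero. The $n$-th term is an integral, over $s_1\le\dots\le s_n$, of kernels with $n$ forced flips. By Lemma~\ref{harnack}, it is at most $\frac{(rH)^n}{n!}\sum_y(\widetilde\Lambda^n)_{xy}P_r|\nabla_yf|$. Summing over $n$ proves (1).

For (2), let $n_s:=|X^A_s\sd X^B_s|$ and $n_*:=\min_{s\le r-1}n_s$. By Lemma~\ref{lyap}, the process $\exp(\theta\Psi(X_s^A,X_s^B)+\frac\theta4\int_0^sn_u\,du)$ is a supermartingale, so
\[
\PP(n_*\ge k)\le e^{\theta\Psi(A,B)-\theta k(r-1)/4}.
\]
Let $\tau$ be the first time that $n_s\le k$. On $\{\tau\le r-1\}$, Lemma~\ref{harnack} gives $P_{r-\tau}(f^2)(X^A_\tau)\le H^kP_{r-\tau}(f^2)(X_\tau^B)$. By the strong Markov property,
\[
\EE[f^2(X^A_r);\,n_*=k]\le H^kP_r(f^2)(B).
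\]
Apply the Cauchy--Schwarz inequality on each event $\{n_*=k\}$, and sum over $k\ge0$. The claim follows as soon as $He^{-\theta(r-1)/4}\le1/4$.
\end{proof}

\subsection{Conditioning on a surviving dual}

Fix $(y,t)$, and take independent graphical constructions $\omega$ and $\omega'$ on $[0,t]$. Let $\xi$ be the dual from $(y,t)$ in $\omega'$. Define $\omega^*$ by using the events of $\omega'$ at vertices currently in the dual, including the recoveries that remove them, and the events of $\omega$ everywhere else.

When time is read backwards, the choice between $\omega$ and $\omega'$ is predictable. So $\omega^*$ is again a graphical construction. It has the same dual from $(y,t)$ as $\omega'$, and the same event $\Al_t$. Let $S_u$ be the sum of $\int_0^u|\xi_v|\,dv$ and the number of events met by the dual up to time $u$.

\begin{lemma}\label{shadow}
There is a constant $\gamma>0$ such that, with $\Xi:=\int_0^te^{-\gamma u}\,dS_u$, the following hold.
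\begin{enumerate}
\item[(1)] Let $X$ be driven by $\omega$ and $Y$ by $\omega^*$, with deterministic initial states that differ in at most one vertex. For $0\le\theta\le\theta_0$,
\[
\EE\bigl[e^{\theta\Psi(X_t,Y_t)}\mid\omega'\bigr]\le e^{C\theta(1+\Xi)}.
\]
\item[(2)] There is a constant $\zeta>0$ such that $\widetilde a(y):=\EE[\,|\xi^y_t|\one_{\Al_t}e^{\zeta\Xi}\,]$ satisfies $\|\widetilde a\|\le C\|m_t\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma$ so that $\gamma\Psi(A,B)\le|A\sd B|/4$, and put $\theta_s=\theta e^{-\gamma(t-s)}$. Given $\omega'$, the pair $(X_s,Y_s)$ evolves according to $\mathcal L_2$, with two exceptions. The events of $\omega$ at vertices of $\xi_{t-s}$, whose total rate is at most $q|\xi_{t-s}|$, act on $X$ only. The events of $\omega'$ met by the dual, which are now deterministic, act on $Y$ only. Every event changes $\Psi$ by at most $C$. The drift in Lemma~\ref{lyap} absorbs the growth of $\theta_s$, so
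\[
\exp\Bigl(\theta_s\Psi(X_s,Y_s)-C\theta\int_{t-s}^te^{-\gamma u}\,dS_u\Bigr)
\]
is a supermartingale in $s$. This proves (1).

For (2), put $\kappa=\sum_{j\ge1}je^{-\gamma(j-1)}$ and $w_j=je^{-\gamma(j-1)}/\kappa$. Then $\Xi\le\kappa\sum_jw_jS_{j\wedge t}/j$. Writing $\alpha=\kappa\zeta$, the inequalities of Jensen and H\"older give
\begin{equation}\label{holder}
\widetilde a\le\sum_{j\ge1}w_j\,a_t^{1-1/j}b_j^{1/j},\qquad b_j(y):=\EE\bigl[|\xi_t^y|\one_{\Al_t}e^{\alpha S_{j\wedge t}}\bigr].
\end{equation}
The dual from a set is the union of the duals from its points. So the Markov property at time $v=j\wedge t$ yields
\[
b_j(y)\le\sum_z\EE\bigl[\one\{z\in\xi_v^y\}\one_{\Al_v}e^{\alpha S_v}\bigr]\,a_{t-v}(z).
\]
Weighting by $\one_{\Al_v}e^{\alpha S_v}$ is equivalent to multiplying the rates of arrows and recoveries by $e^\alpha$, and inserting a Feynman--Kac potential that is at most
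\[
\bigl(\alpha+(e^\alpha-1)(\lambda+\mu)-\eps\bigr)|\xi|.
\]
Choose $\zeta$ so small that this is non-positive and $e^\alpha\le2$. The last expectation is then at most $(e^{2v\Lambda})_{zy}$. By Lemma~\ref{duallem}, $a_{t-v}\le Ce^{qv}m_t$, so $\|b_j\|\le Ce^{(2\lambda+q)j}\|m_t\|$. Also $\|a_t\|\le C\|m_t\|$. Hence
\[
\|a_t^{1-1/j}b_j^{1/j}\|\le\|a_t\|^{1-1/j}\|b_j\|^{1/j}\le C\|m_t\|,
\]
and (2) follows from \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upperlem}]
Let $\theta$ be a small constant, fixed below. Take $r_0$ from Lemma~\ref{twocons}(2), and put $t'=t+r_0+1$. We claim that, for all $f:2^V\to[0,1]$ and all $A$,
\begin{equation}\label{claim}
\sum_x|\nabla_xP_{t'}f(A)|\le C\|m_t\|.
\end{equation}

Suppose this is true. Given $B\subset V$, let $B_p$ contain each element of $B$ independently with probability $p$. By \eqref{claim}, $|\frac d{dp}\EE P_{t'}f(B_p)|\le C\|m_t\|$, so $|P_{t'}f(B)-P_{t'}f(\emptyset)|\le C\|m_t\|$. Since $\pi$ is stationary, $\rho(t')\le2C\|m_t\|$. Lemma~\ref{duallem} gives $m_t\le Cm_{t'}$, which proves the lemma at all times $t'\ge r_0+1$. At earlier times it is trivial, because $\|m_{t'}\|\ge e^{-q(r_0+1)}$.

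We now prove \eqref{claim}. By \eqref{var}, there is an $s\in[0,1]$ such that $g:=P_sf$ satisfies $\EE\,\Gamma g(X^A_{t'-s})\le1$. Put $r=r_0+1-s$ and $F=P_rg$, and define
\[
h(z):=\bigl(P_{t+r}|\nabla_zg|^2(A)\bigr)^{1/2},\qquad\text{so that }\|h\|^2\le1/(\mu\wedge\eps).
\]
We have $\nabla_xP_{t'}f(A)=\EE[F(Y'')-F(Y')]$, where $Y'=X^A_t$ and $Y''=X_t^{A\sd\{x\}}$. Order the vertices, and let $Y^y$ agree with $Y''$ at vertices preceding $y$ and with $Y'$ elsewhere. The sets $Y'$ and $Y''$ can differ at $y$ only if the dual from $(y,t)$ is unkilled and contains $x$. Telescoping gives
\begin{equation}\label{tele}
|\nabla_xP_{t'}f(A)|\le\sum_y\EE\bigl[\one_{\Al_t}\one\{x\in\xi_t^y\}\,|\nabla_yF|(Y^y)\bigr].
\end{equation}

To estimate the term with index $y$, construct $Y'$ and $Y''$ from $\omega^*$, and let $X$ be the chain started from $A$ and driven by $\omega$. Put $\mathsf K=e^{(r_0+1)H\widetilde\Lambda}$. The two parts of Lemma~\ref{twocons} give
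\[
|\nabla_yF|(Y^y)\le2e^{\theta\Psi(Y^y,X_t)/2}\sum_z\mathsf K_{yz}\bigl(P_r|\nabla_zg|^2(X_t)\bigr)^{1/2}.
\]
Since $Y^y\sd X_t\subset(Y'\sd X_t)\cup(Y''\sd X_t)$, we have $\Psi(Y^y,X_t)\le C(\Psi(Y',X_t)+\Psi(Y'',X_t))$. Moreover, $X$ is independent of $\omega'$. Two applications of the Cauchy--Schwarz inequality, together with Lemma~\ref{shadow}(1), show that for small $\theta$
\[
\EE\bigl[|\nabla_yF|(Y^y)\mid\omega'\bigr]\le2e^{C_1\theta(1+\Xi)}(\mathsf Kh)(y).
\]
Here $C_1$ does not depend on $\theta$ or $r_0$, so we may fix $\theta$ with $C_1\theta\le\zeta$.

The indicators in \eqref{tele} are determined by $\omega'$. Summing over $x$ and using Lemma~\ref{shadow}(2), we find that
\[
\sum_x|\nabla_xP_{t'}f(A)|\le C\langle\widetilde a,\mathsf Kh\rangle\le C\|m_t\|,
\]
because the row and column sums of $\mathsf K$ are bounded. This is \eqref{claim}.
\end{proof}

\section{Proof of the lower bound for the mixing time}\label{lower}

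The lower bound is a second moment argument for a weighted count of infectives, as in~\cite{LSuniv}. Together with \eqref{decay} and Lemma~\ref{upperlem}, it proves Theorem~\ref{general}(2).

\begin{lemma}\label{lowerlem}
On any network of load at most $\lambda$, for all $t\ge0$,
\[
\rho(t)\ge1-\frac{256\,(q/\eps)^2\sup_s\chi_s}{\|m_t\|^2}.
\]
\end{lemma}

\begin{proof}
Let $F(A)=\sum_{y\in A}m_t(y)$. Then $\EE F(X_t^V)-\EE F(X_t^\emptyset)=\|m_t\|^2$. So, for $A=V$ or $A=\emptyset$, the mean of $F(X^A_t)$ differs from $\pi(F)$ by at least $\|m_t\|^2/2$. By \eqref{linvar} and Lemma~\ref{duallem}(1), the variance of $F$ is at most $8(q/\eps)^2\|m_t\|^2\sup_s\chi_s$ at all times, and hence also under $\pi$. Apply Chebyshev's inequality to both laws at the midpoint of their means.
\end{proof}

\subsection{Completing the proofs}\label{finish}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stable}, Theorem~\ref{general}(2) applies with a constant that does not depend on $N$. By Lemma~\ref{duallem}(1), for $0\le s\le t_N$,
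\[
\rho(t_N-s)\ge1-Ce^{-2\eps s},\qquad\rho(t_N+s)\le Ce^{-\eps s}.
\]
Since $t_N\ge\frac1{2q}\log N$, this is cutoff with constant window.

In the transitive case, $u_t,m_t,a_t$ do not depend on the vertex. The Markov property gives $a_{s+t}\le a_sa_t$ and $u_{s+t}\ge u_su_t$. By Fekete's lemma and Lemma~\ref{duallem}, there is a $J_N\in[\eps,q]$ such that
\begin{equation}\label{gap}
C^{-1}e^{-J_Nt}\le u_t\le m_t\le a_t\le Ce^{-J_Nt}\quad\text{for all }t .
\end{equation}
Hence $t_N=\frac1{2J_N}\log N+O(1)$. Finally, $m_t/2\le\rho(t)\le Nm_t$, by considering one vertex and by the coupling inequality. So $J_N$ is the exponential rate of decay of $\rho$, which is the spectral gap.
\end{proof}

To recover \eqref{J}, note that on the complete graph $a_t\to\EE[Z_te^{-\eps\int_0^tZ_s\,ds}]$ for each fixed $t$. Here $Z$ is the linear birth-and-death process with rates $\lambda,\mu$ and $Z_0=1$. The function $\phi_t(z)=\EE[z^{Z_t}e^{-\eps\int_0^tZ_s\,ds}]$ solves $\partial_t\phi=\lambda\phi^2-q\phi+\mu$, and $\phi_t(1)$ tends to the smaller root of this quadratic. So the limit $\partial_z\phi_t(1)$ of $a_t$ decays at rate $\sqrt{q^2-4\lambda\mu}=J$. Since \eqref{gap} is uniform in $N$, it follows that $J_N\to J$.

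\begin{proof}[Proof of Theorem~\ref{random}]
Work on the event in Lemma~\ref{config}, and let $t_*$ be the first time at which $\rho=1/2$. Since $\rho(t)\le\sum_ym_t(y)\le Ne^{-\eps t}$, we have $t_*=O(\log N)$. The vertices of degree at most $1/c$ give $\|m_t\|^2\ge N^ce^{-2(\mu+\eps+\beta/c)t}$, while $q^2\sup_s\chi_s=N^{o(1)}$. By Lemma~\ref{lowerlem}, $t_*$ is of order $\log N$.

Theorem~\ref{general}(1) also holds with $\rho$ in place of $\rho_A$, as we see by choosing $A$ to attain the maximum at the later time. Apply it once with $t_*$ as the earlier time and once with $t_*$ as the later time. For $\delta\le r\le t_*$, this gives
\[
\rho(t_*+r)^2+1-\rho(t_*-r)\le C(\Delta\log N)^5e^{-\eps r/2},
\]
which is the required cutoff.

Given its degrees, $G(N,d/N)$ is the configuration model conditioned to be simple. With high probability, the degrees satisfy our hypotheses for some $c>0$, together with $\Delta\le\log N$ and $\sum_xd_x^2=O(N)$. When $\sum_xd_x^2=O(\sum_xd_x)$ and $\sum_xd_x\to\infty$, the probability of being simple is bounded away from zero~\cite{Janson}. So the bound of Lemma~\ref{config} holds with high probability for $G(N,d/N)$, and therefore for each of its components. For $d>1$, the giant component has linear size and bounded average degree with high probability, so it contains linearly many vertices of bounded degree. The argument above now applies to both graphs.
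\end{proof}

\end{document}
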